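\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Backward uniqueness for fractional porous media]{A differential Harnack inequality and backward uniqueness for the fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional porous medium equation $\p_tu+(-\Delta)^su^m=0$ with $m>1$ is considered in the whole space. We prove that nonnegative solutions satisfy $|\p_tu|\le Cu/t$ and a companion gradient bound, with a constant that is independent of the solution. We deduce that a solution is determined by its state at any single positive time.
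\end{abstract}
\maketitle

\section{Introduction}

We are concerned with nonnegative solutions to the fractional porous medium equation in the whole space,
\begin{equation}\label{fpme}
\p_tu+\Ls u^m=0\quad\mbox{in }\R^N\times(0,\infty),\qquad \Ls=(-\Delta)^s,
\end{equation}
where $N\ge1$, $s\in(0,1)$ and $m>1$. The Cauchy problem was solved by de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite[Theorems 2.1 and 2.2]{PQRV}. Every nonnegative $u_0\in L^1$ generates a unique weak solution in $C([0,\infty);L^1)$. For $t\ge\tau>0$, it is bounded and continuous, and $\p_tu$ is bounded in $L^1$. Although the diffusivity $mu^{m-1}$ degenerates, there is no free boundary: unless $u_0=0$, the solution is positive everywhere at all positive times.

Throughout the paper, a \emph{solution} is a nonnegative distributional solution of \eqref{fpme} that has a locally integrable time derivative and is bounded on $\R^N\times(\tau,\infty)$ for every $\tau>0$. No decay at infinity is required. Besides integrable data, this notion covers arbitrary bounded data, see the end of Section \ref{S3}.

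The basic pointwise information on the time derivative is the inequality of B\'enilan and Crandall \cite{BC},
\begin{equation}\label{BC}
\p_tu\ge-\frac{u}{(m-1)t},
\end{equation}
which comes from scaling and comparison. For the local equation, $s=1$, the sharp lower bound is the Aronson--B\'enilan estimate \cite{AB}, whose counterpart for the heat equation is the Li--Yau inequality \cite{LY}. An \emph{upper} bound on $\p_tu/u$ is impossible in the local case, because the support of the Barenblatt solution expands.

The situation is different for the fractional heat equation, $m=1$ and $s<1$. Here the kernel satisfies two-sided bounds on its logarithmic derivatives, and nonnegative solutions inherit them through the representation formula. We refer to Bonforte, Sire and V\'azquez \cite{BSV}, to Weber and Zacher \cite{WZ}, and to the survey \cite{Z}. Harnack inequalities without a time gap were obtained by Liao and Weidner \cite{LW} for linear equations with measurable kernels, and very recently by Cassanello, De Filippis and Stanko \cite{CDS} for nonlocal doubly nonlinear equations.

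For \eqref{fpme} there is no representation formula. Bonforte and V\'azquez \cite{BV14} proved weighted estimates and quantitative lower bounds, V\'azquez \cite{V} constructed the Barenblatt solutions, and V\'azquez, de Pablo, Quir\'os and Rodr\'iguez \cite{VPQR} showed that nonnegative solutions are classical. On bounded domains, solutions can be compared with a fixed profile, which leads to Harnack inequalities and regularity estimates \cite{BV15,BFR}. In the whole space, no such profile is available for general data, and the equation is not uniformly parabolic. To our knowledge, it has remained open whether $\p_tu/u$ is bounded from above, even by a constant depending on the solution.

This question is also the obstacle to backward uniqueness. Given two solutions $u$ and $v$, we set
\begin{equation}\label{defa}
\delta=u-v,\qquad a=m\int_0^1\big(\sigma u+(1-\sigma)v\big)^{m-1}d\sigma,\qquad h=u^m-v^m=a\delta,
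\end{equation}
so that $\p_t\delta+\Ls(a\delta)=0$. The logarithmic convexity method of Agmon and Nirenberg \cite{AN} and of Bardos and Tartar \cite{BT} requires a bound of the form $\p_ta\le Ca$. Inequality \eqref{BC} points in the opposite direction.

Our main result supplies the missing bound, with a universal constant.

\begin{theorem}[Differential Harnack inequality]\label{T1}
There exists a constant $C_*=C_*(N,s,m)$ such that every solution $u\not\equiv0$ of \eqref{fpme} is positive and locally Lipschitz continuous, and
\begin{equation}\label{DH}
t|\p_tu|+\big(tu^{m-1}\big)^{\frac1{2s}}|\nabla u|\le C_*u\quad\mbox{a.e.\ in }\R^N\times(0,\infty).
\end{equation}
\end{theorem}

In integrated form, with $p=\frac{m-1}{2s}$ and $0<t_1<t_2$, the theorem states that
\begin{equation}\label{int}
\begin{gathered}
\Big(\frac{t_1}{t_2}\Big)^{C_*}u(x,t_1)\le u(x,t_2)\le\Big(\frac{t_2}{t_1}\Big)^{C_*}u(x,t_1),\\
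|u(x,t)^p-u(y,t)^p|\le pC_*t^{-\frac1{2s}}|x-y|.
\end{gathered}
\end{equation}
Thus $u^p$ becomes Lipschitz continuous at a rate that does not depend on the initial datum. Moreover, $\|\p_tu\|_{L^q}\le C_*t^{-1}\|u\|_{L^q}$ for all $q\in[1,\infty]$. The estimate is genuinely nonlocal. Solutions converge to those of the local equation as $s\to1$ \cite{PQRV}, and hence $C_*$ must blow up in this limit.

With \eqref{DH} at hand, we can settle the backward problem.

\begin{theorem}[Backward uniqueness]\label{T2}
If two solutions of \eqref{fpme} coincide at some time $T>0$, then they coincide at all times.
\end{theorem}

In particular, a solution cannot acquire a symmetry in finite time, nor can it turn into a Barenblatt solution. For integrable data, we obtain a quantitative version in the norm $\|f\|_{\dot H^{-s}}=\||\xi|^{-s}\hat f\|_{L^2}$.

\begin{theorem}[Logarithmic convexity]\label{T3}
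Let $u$ and $v$ be the solutions with nonnegative data $u_0,v_0\in L^1$, and let $\kappa=1+(m-1)C_*$. If $\delta=u-v$ belongs to $\dot H^{-s}$ at one positive time, then it does so at all positive times, and for $0<t_1<t<t_2$,
\[
\|\delta(t)\|_{\dot H^{-s}}\le\|\delta(t_1)\|_{\dot H^{-s}}^{1-\theta}\|\delta(t_2)\|_{\dot H^{-s}}^{\theta},\qquad\theta=\frac{t^\kappa-t_1^\kappa}{t_2^\kappa-t_1^\kappa}.
\]
Moreover, if $u=v$ on a nonempty open subset of $\R^N\times(0,\infty)$, then $u_0=v_0$.
\end{theorem}

The hypothesis on $\delta$ is automatic for $N>2s$. We do not treat sign-changing solutions, and we do not determine the optimal value of $C_*$.

The proof of Theorem \ref{T1} is built on one scalar quantity, the tail $Y(t)=\int u^m(1+|x|^2)^{-\frac{N+2s}2}dx$. It controls the solution from above, thanks to \eqref{BC}, and from below, because the equation is nonlocal. The key observation is that it also obeys a closed differential inequality. This excludes that a distant part of the solution grows rapidly and drives the solution near the origin. After a rescaling that makes $Y(1)=1$, the equation is therefore uniformly parabolic in a fixed cylinder, and its tail is Lipschitz continuous in time.

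\emph{We proceed as follows.} Section \ref{S2} provides smooth approximations. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}.

\section{Regularized problem}\label{S2}

We first fix some notation. We write
\[
\Ls f(x)=\mathrm{p.v.}\!\int\big(f(x)-f(y)\big)K(x-y)\,dy,\qquad K(z)=c_{N,s}|z|^{-N-2s},
\]
and
\[
\jb x=(1+|x|^2)^{\frac12},\qquad\omega=\jb x^{-N-2s},\qquad\psi=\omega^{\frac12},\qquad\gamma=\frac{m-1}m.
\]
The function $\chi\in C_c^\infty(B_1)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Unless stated otherwise, the constants $c$ and $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $N$, $s$ and $m$.

Approximation and comparison both rest on a standard weighted estimate.

\begin{lemma}\label{Lcomp}
Let $u$ and $v$ be solutions that are bounded by $M$ for $t\ge t_1>0$. Then for $t_2>t_1$,
\[
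\int(u-v)_+(t_2)\,\omega\,dx\le e^{CM^{m-1}(t_2-t_1)}\int(u-v)_+(t_1)\,\omega\,dx.
\]
\end{lemma}

\begin{proof}
The function $h=u^m-v^m$ has the sign of $u-v$, and $\Ls h=-\p_t(u-v)$ is locally integrable. Kato's inequality $\Ls h_+\le\mathbf 1_{\{h>0\}}\Ls h$ yields
\[
\p_t(u-v)_++\Ls h_+\le0
\]
in distributions. We test with $\omega\chi(\cdot/k)$. As $k\to\infty$, these functions converge to $\omega$ in $W^{2,1}$, so their images under $\Ls$ converge in $L^1$. Since $|\Ls\omega|\lesssim\omega$ by \cite[Lemma 2.1]{BV14} and $h_+\le mM^{m-1}(u-v)_+$, Gronwall's lemma concludes the proof.
\end{proof}

If $u$ and $v$ are bounded and continuous in $L^1_{loc}$ up to $t=0$, we may take $t_1=0$.

\begin{definition}
A solution is called \emph{regular} if it is smooth, positive and bounded on $\R^N\times(0,\infty)$ and satisfies \eqref{BC}.
\end{definition}

\begin{lemma}\label{Lapp}
Let $0\le f\in L^1\cap L^\infty$ and $\eps>0$. There exists a regular solution $u\le\|f\|_{L^\infty}+\eps$ that attains the initial datum $f+\eps$ in $L^1_{loc}$.
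\end{lemma}

\begin{proof}
Choose $\varphi\in C^\infty(\R)$ with $\varphi'>0$ and $\varphi(r)=(r+\eps)^m-\eps^m$ for $r\ge0$. By the existence theory in \cite{VPQR}, the equation $\p_t\tilde u+\Ls\varphi(\tilde u)=0$ has a weak solution $\tilde u\in C([0,\infty);L^1)$ with datum $f$, and $0\le\tilde u\le\|f\|_{L^\infty}$ by comparison. Bounded weak solutions are smooth for $t>0$ whenever $\varphi$ is smooth and $\varphi'>0$ \cite[Theorem 1.2]{VPQR}. Hence $u=\tilde u+\eps$ is a smooth positive solution of \eqref{fpme}.

For $\lambda>1$, the function $\lambda^{\frac1{m-1}}u(x,\lambda t)$ is a solution with a larger datum, so it dominates $u$ by Lemma \ref{Lcomp}. Differentiating at $\lambda=1$ gives \eqref{BC}.
\end{proof}

For a regular solution, we set
\[
w=u^m,\qquad Y(t)=\int w(x,t)\,\omega(x)\,dx.
\]
The function $Y$ is continuous. In terms of $w$, the equation and inequality \eqref{BC} read
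\begin{equation}\label{weq}
\p_tw+mw^\gamma\Ls w=0,\qquad\Ls w\le\frac{w^{1/m}}{(m-1)t},\qquad\p_t\big(t^{1/\gamma}w\big)\ge0.
\end{equation}
Finally, both the class of regular solutions and inequality \eqref{DH} are invariant under the rescalings
\begin{equation}\label{scal}
\tilde u(x,t)=\mu^{-1}u(x_0+Rx,t_0t),\qquad t_0\mu^{m-1}=R^{2s}.
\end{equation}

\section{Pointwise estimates}\label{S3}

Until the proof of the main theorem, $u$ denotes a regular solution.

\subsection{Tail estimates}

We begin by showing that the tail bounds the solution at the same time. The touching argument is modeled on that of Caffarelli and Silvestre \cite[Theorem 5.1]{CS}.

\begin{lemma}\label{Lup}
For all $x\in\R^N$ and $t>0$,
\[
u(x,t)^{m-1}\lesssim\jb x^{2s}\Big(Y(t)^\gamma+\frac1t\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A local bound.} Let $f$ be smooth, positive and bounded, with $\Ls f\le\lambda f^{1/m}$ for some $\lambda>0$. We claim that
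\begin{equation}\label{locmax}
f(0)\lesssim\int f\omega\,dy+\lambda^{1/\gamma}.
\end{equation}
Let $M$ be the maximum of $(1-|x|^2)^Nf(x)$ over $\overline{B_1}$. It is attained at a point $x_*$ with $d=1-|x_*|^2\in(0,1]$, and $\bar f(y)=M(1-|y|^2)^{-N}$ touches $f$ from above at $x_*$.

Let $\theta\in(0,1/4]$. On $B_{\theta d}(x_*)$ we have $1-|y|^2\ge d/4$, and thus $|D^2\bar f|\lesssim f(x_*)d^{-2}$. Outside this ball, $\jb y\le2+|y-x_*|\le3|y-x_*|/(\theta d)$. Splitting the integral that defines $\Ls f(x_*)$ accordingly, we find
\[
\Ls f(x_*)\ge-C\theta^2\frac{f(x_*)}{(\theta d)^{2s}}+c\frac{f(x_*)}{(\theta d)^{2s}}-\frac{C}{(\theta d)^{N+2s}}\int f\omega\,dy.
\]
We fix $\theta$ with $C\theta^2\le c/2$ and multiply by $d^{N+2s}$. As $d^{N+2s}\le d^{N/m}$, the hypothesis gives
\[
M\lesssim\int f\omega\,dy+\lambda M^{1/m}.
\]
Since $f(0)\le M$, Young's inequality yields \eqref{locmax}.

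\medskip
\noindent\emph{Step 2. Rescaling.} Let $\rho=\jb x$ and $f(z)=w(x+\rho z,t)$. By \eqref{weq}, Step 1 applies with $\lambda=\rho^{2s}/((m-1)t)$. Because $\jb y^2\le2(\rho^2+|y-x|^2)$, we have
\[
\int f\omega\,dz=\rho^{2s}\int\frac{w(y,t)\,dy}{(\rho^2+|y-x|^2)^{\frac{N+2s}2}}\lesssim\rho^{2s}Y(t).
\]
Hence $w(x,t)\lesssim\rho^{2s}Y(t)+(\rho^{2s}/t)^{1/\gamma}$. It remains to take the power $\gamma$ and to use $\rho\ge1$.
\end{proof}

The next lemma is the central estimate of the paper. Its proof uses an algebraic inequality of the type familiar from nonlocal Moser iteration, cf.~\cite{K}. What matters here is that the larger of the two values enters only with the power $m$.

\begin{lemma}\label{Ltail}
For $0<t_1<t_2$,
\[
Y(t_2)-Y(t_1)\le C\int_{t_1}^{t_2}Y(t)\Big(Y(t)^\gamma+\frac1t\Big)\,dt.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. An algebraic inequality.} For $A\ge B>0$ and $q_1,q_2\ge0$, we claim that
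\begin{equation}\label{alg}
-(A^m-B^m)\big(A^{m-1}q_1^2-B^{m-1}q_2^2\big)\le\frac m{m-1}A^mB^{m-1}(q_1-q_2)^2.
\end{equation}
We may assume that $\theta=B/A<1$, and we set $\sigma=\theta^{m-1}$. The left-hand side equals $A^{2m-1}(1-\theta^m)(\sigma q_2^2-q_1^2)$. By convexity,
\[
q_2^2\le\frac{q_1^2}\sigma+\frac{(q_1-q_2)^2}{1-\sigma},\qquad\mbox{that is,}\qquad\sigma q_2^2-q_1^2\le\frac\sigma{1-\sigma}(q_1-q_2)^2.
\]
Moreover, $1-\theta^m\le\frac m{m-1}(1-\sigma)$, as is seen by comparing derivatives in $\theta$. This proves \eqref{alg}.

\medskip
\noindent\emph{Step 2. Symmetrization.} For $k\ge1$, let $\psi_k=\psi\chi(\cdot/k)$. Then $0\le\psi_k\le\psi$ and $|\nabla\psi_k|\lesssim\psi/\jb x$, uniformly in $k$. With $\zeta=u^{m-1}\psi_k^2$, which is smooth and compactly supported in space, \eqref{weq} gives
\[
\frac d{dt}\int w\psi_k^2\,dx=-\frac m2\iint\big(w(x)-w(y)\big)\big(\zeta(x)-\zeta(y)\big)K(x-y)\,dy\,dx.
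\]
The integrand is symmetric, so it suffices to integrate over $\{u(x)\ge u(y)\}$, where \eqref{alg} applies. We obtain
\[
\frac d{dt}\int w\psi_k^2\,dx\le C\int w(x)I(x)\,dx,
\]
where
\[
I(x)=\int u(y)^{m-1}\big(\psi_k(x)-\psi_k(y)\big)^2K(x-y)\,dy.
\]

\medskip
\noindent\emph{Step 3. The inner integral.} If $|y-x|\le\jb x/2$, then $\jb\cdot\sim\jb x$ on the segment from $x$ to $y$, and thus
\[
\big(\psi_k(x)-\psi_k(y)\big)^2\lesssim\omega(x)\frac{|x-y|^2}{\jb x^2}.
\]
The integral of $|x-y|^2K(x-y)$ over this region is $C\jb x^{2-2s}$. By Lemma \ref{Lup}, the region therefore contributes at most $C\omega(x)(Y^\gamma+1/t)$ to $I(x)$.

If $|y-x|>\jb x/2$, then also $\jb y\le3|x-y|$, so that
\[
K(x-y)\lesssim\min\{\omega(x),\omega(y)\},\qquad\big(\psi_k(x)-\psi_k(y)\big)^2\le\max\{\omega(x),\omega(y)\}.
\]
By H\"older's inequality, this region contributes at most
\[
C\omega(x)\int w^\gamma\omega\,dy\lesssim\omega(x)Y^\gamma.
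\]
Altogether, $I\lesssim\omega\,(Y^\gamma+1/t)$. We insert this bound in Step 2, integrate in time, and let $k\to\infty$.
\end{proof}

\subsection{Normalized solutions}

We call a regular solution \emph{normalized} if $Y(1)=1$. For such solutions, the tail estimates lead to universal bounds from both sides. The lower bound is obtained with a nonlocal barrier, in the spirit of \cite{BFR}.

\begin{lemma}\label{Lnorm}
Let $u$ be normalized. Then for all $t,t_1,t_2\in[1/4,1]$,
\begin{equation}\label{tailb}
Y(t)\sim1,\qquad\int|w(t_2)-w(t_1)|\,\omega\,dx\lesssim|t_2-t_1|.
\end{equation}
Moreover, $w\sim1$ in $B_3\times[1/2,1]$.
\end{lemma}

\begin{proof}
\emph{Step 1. The tail.} By \eqref{weq}, the function $t^{1/\gamma}Y$ is nondecreasing, so $Y\le4^{1/\gamma}$ on $[1/4,1]$. On this interval, Lemma \ref{Ltail} thus reduces to
\[
Y(t_2)-Y(t_1)\le C\int_{t_1}^{t_2}Y\,dt\qquad(t_1<t_2).
\]
Gronwall's lemma gives $1=Y(1)\lesssim Y(t)$. Furthermore, \eqref{weq} implies that $w(t_2)-w(t_1)\ge-C(t_2-t_1)w(t_1)$. Using $|b|=b+2b_-$, we find
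\[
\int|w(t_2)-w(t_1)|\,\omega\,dx\le Y(t_2)-Y(t_1)+2C(t_2-t_1)Y(t_1)\lesssim t_2-t_1.
\]
This proves \eqref{tailb}. The upper bound on $w$ now follows from Lemma \ref{Lup}.

\medskip
\noindent\emph{Step 2. The lower bound.} For $\eta>0$, consider
\[
\underline u(x,t)=\eta\,(t-1/4)\,\chi(x/6)^2,\qquad\underline w=\underline u^m,\qquad t\in[1/4,1].
\]
Since $2m>2$, the function $\underline w$ is $C^2$ in space, and $|\Ls\underline w|+\int\underline w\,\omega\,dx\lesssim\eta^m$.

Suppose that $u>\underline u$ fails somewhere in $\R^N\times[1/4,1]$. As $u$ is positive, there is a first contact point $(x_*,t_*)$, with $x_*\in B_6$ and $t_*>1/4$. At this point, $\p_tu\le\p_t\underline u\le\eta$. On the other hand, $(w-\underline w)(\cdot,t_*)$ is nonnegative and vanishes at $x_*$, and $K(x_*-y)\gtrsim\omega(y)$. Therefore, at $(x_*,t_*)$,
\[
\p_tu=-\Ls w=\int(w-\underline w)(y,t_*)K(x_*-y)\,dy-\Ls\underline w\ge cY(t_*)-C\eta^m.
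\]
In view of \eqref{tailb}, this is impossible if $\eta=\eta(N,s,m)$ is small. Hence $u\ge\eta/4$ in $B_3\times[1/2,1]$.
\end{proof}

To pass to derivatives, we use the H\"older estimate for nonlocal equations in nondivergence form, see Chang Lara and D\'avila \cite{CD} or Schwab and Silvestre \cite[Theorem 1.1]{SS}. Let $Q_r=B_r\times(-r^{2s},0]$, and let $Q_r(x,t)$ denote its translates. Suppose that $Z$ is smooth and bounded on $\R^N\times[-1,0]$ and that
\[
\p_tZ+A\Ls Z=F\quad\mbox{in }Q_1,\qquad\Lambda^{-1}\le A(x,t)\le\Lambda.
\]
Then there are $\alpha>0$ and $C$, depending only on $N$, $s$ and $\Lambda$, such that
\begin{equation}\label{hold}
\osc_{Q_\sigma}Z\le C\sigma^\alpha\big(\|Z\|_{L^\infty(\R^N\times[-1,0])}+\|F\|_{L^\infty(Q_1)}\big)\quad\mbox{for }0<\sigma\le\tfrac12.
\end{equation}
We apply this estimate on two different scales, which we connect by a standard point selection argument.

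\begin{lemma}\label{Lder}
If $u$ is normalized, then $|\p_tw(0,1)|+|\nabla w(0,1)|\lesssim1$.
\end{lemma}

\begin{proof}
Set $A=mw^\gamma$, $\nu=\min\{1,2s\}$ and $G=\overline{B_1}\times[3/4,1]$. By Lemma \ref{Lnorm}, $A\sim1$ in $B_3\times[1/2,1]$.

\medskip
\noindent\emph{Step 1. H\"older continuity.} The function $W_0=\chi(\cdot/3)w$ is bounded by a constant on $\R^N\times[1/2,1]$. In $B_{5/4}\times[1/2,1]$, it equals $w$ and satisfies
\[
|\p_tW_0+A\Ls W_0|=A|\Ls(w-W_0)|\lesssim Y\lesssim1.
\]
With $r=4^{-1/\nu}$, this set contains $Q_r(x,t)$ for every $(x,t)\in G$. Rescaling \eqref{hold} to these cylinders gives
\begin{equation}\label{whold}
\osc_{Q_\sigma(x,t)}w\lesssim\sigma^\alpha\quad\mbox{for }(x,t)\in G,\ 0<\sigma\le r/2.
\end{equation}

\medskip
\noindent\emph{Step 2. Choice of a point and a scale.} Let
\[
\Phi=|\p_tw|^{\frac1{2s}}+|\nabla w|,\qquad d(x,t)=\min\{1-|x|,\,t-3/4\},\qquad\beta=\frac{N+3}\nu.
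\]
Let $M$ be the maximum of $d^\beta\Phi$ over $G$, attained at $(x_*,t_*)$. Since $d(0,1)=1/4$, it suffices to bound $M$, and we may assume that $M\ge1$. We put
\[
d_*=d(x_*,t_*)\in(0,1/4],\qquad\rho=\frac1{\Phi(x_*,t_*)}=\frac{d_*^\beta}M.
\]
Then $\rho\le r$, and
\begin{equation}\label{rho}
\max\{\rho,\rho^{2s}\}=\rho^\nu\le d_*^{N+3}\le d_*/64.
\end{equation}
By maximality,
\begin{equation}\label{Phib}
\Phi(x,t)\le2^\beta/\rho\quad\mbox{for }|x-x_*|\le d_*/2,\ \ 0\le t_*-t\le d_*/2.
\end{equation}

\medskip
\noindent\emph{Step 3. The differentiated equation.} Let $\chi_*(x)=\chi(2(x-x_*)/d_*)$, $W=\chi_*w$ and $g=\Ls(w-W)$. The function $g=-\p_tu-\Ls W$ is smooth. For $x\in B_{d_*/8}(x_*)$, we have $W=w$ and
\[
\p_tW+A\Ls W=-Ag,\qquad g(x,t)=-\int(1-\chi_*(y))\,w(y,t)K(x-y)\,dy.
\]
On the support of this integrand, $|x-y|\ge d_*/8$, and thus
\[
K(x-y)+|\nabla K(x-y)|\lesssim d_*^{-N-3}\omega(y).
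\]
The two estimates in \eqref{tailb} now imply that
\begin{equation}\label{gb}
|\nabla g|+|\p_tg|\lesssim d_*^{-N-3}\quad\mbox{in }B_{d_*/8}(x_*)\times[1/2,1].
\end{equation}

We write $\hat w(x,t)=w(x_*+\rho x,t_*+\rho^{2s}t)$, and define $\hat W$ and $\hat A$ in the same way. We also set $\hat g(x,t)=\rho^{2s}g(x_*+\rho x,t_*+\rho^{2s}t)$. By \eqref{rho},
\[
\hat A^{-1}\p_t\hat W+\Ls\hat W=-\hat g\quad\mbox{in }Q_1.
\]
Let $\p$ be one of $\p_t,\p_1,\dots,\p_N$, and let $Z=\p\hat W$. Differentiating, we arrive at
\[
\p_tZ+\hat A\Ls Z=\gamma\frac{\p_t\hat w\,\p\hat w}{\hat w}-\hat A\,\p\hat g\quad\mbox{in }Q_1.
\]
The first term on the right-hand side is bounded by a constant, by \eqref{Phib} and Lemma \ref{Lnorm}. So is the second, because $|\p\hat g|\lesssim\rho^\nu d_*^{-N-3}\le1$ by \eqref{gb} and \eqref{rho}. Finally, \eqref{Phib} and $\rho|\nabla\chi_*|\lesssim1$ give $|Z|\lesssim1$ on $\R^N\times[-1,0]$. Hence \eqref{hold} yields
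\[
\osc_{Q_\sigma}\p\hat w\lesssim\sigma^\alpha\quad\mbox{for }0<\sigma\le\tfrac12.
\]

\medskip
\noindent\emph{Step 4. Conclusion.} By the choice of $\rho$, we have $|\p_t\hat w|^{\frac1{2s}}+|\nabla\hat w|=1$ at the origin. Thus $|\p\hat w(0,0)|\ge c$ for one of the derivatives $\p$. By Step 3, this derivative keeps its sign and is at least $c/2$ in modulus on $Q_\sigma$, for some $\sigma=\sigma(N,s,m)\le1/2$. Integrating along a segment in the corresponding direction and using \eqref{whold}, we obtain
\[
1\lesssim\osc_{Q_{1/2}}\hat w=\osc_{Q_{\rho/2}(x_*,t_*)}w\lesssim\rho^\alpha.
\]
Therefore $M\le1/\rho\lesssim1$.
\end{proof}

\subsection{Proof of main theorem}

It remains to undo the normalization and the regularization.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Regular solutions.} Fix $(x_0,t_0)$. For $R>0$, let $\tilde u$ be given by \eqref{scal}. Its tail at time $1$ is
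\[
\tilde Y(1)=\Big(\frac{t_0}{R^{2s}}\Big)^{1/\gamma}\int w(x_0+Ry,t_0)\,\omega(y)\,dy.
\]
This expression is continuous in $R$. It tends to infinity as $R\to0$, because $w(x_0,t_0)>0$, and to zero as $R\to\infty$, because $w$ is bounded. Hence $\tilde u$ is normalized for some $R$. By Lemmas \ref{Lnorm} and \ref{Lder}, $\tilde u$ satisfies \eqref{DH} at $(0,1)$, with a constant $C_0=C_0(N,s,m)$. By scale invariance, $u$ satisfies the same inequality at $(x_0,t_0)$. Consequently, \eqref{int} holds for all regular solutions, with $C_0$ in place of $C_*$.

\medskip
\noindent\emph{Step 2. General solutions.} Let $u$ be a solution and $\tau>0$. Lemma \ref{Lapp} provides regular solutions $u_\eps$ with data $u(\tau)\mathbf 1_{B_{1/\eps}}+\eps$, which are uniformly bounded for $\eps\le1$. By Lemma \ref{Lcomp},
\[
u_\eps(t)\to u(\tau+t)\quad\mbox{in }L^1(\omega\,dx)\mbox{ as }\eps\to0.
\]
By Step 1, the functions $u_\eps$ are equicontinuous on compact subsets of $\R^N\times(0,\infty)$, so the convergence is locally uniform. Letting first $\eps\to0$ and then $\tau\to0$, we see that $u$ has a continuous representative that satisfies \eqref{int} with the constant $C_0$.

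Suppose that $u(t_1)\not\equiv0$. Then $u(t_1)$ dominates a nontrivial nonnegative integrable function. The solution generated by that function is continuous and positive \cite{PQRV}, and so Lemma \ref{Lcomp} shows that $u>0$ for $t>t_1$. By the first line of \eqref{int}, $u>0$ at all times. Now \eqref{int} implies that $u$ is locally Lipschitz continuous, and differentiation gives \eqref{DH} with $C_*=2C_0$.
\end{proof}

Step 2 also shows that every nonnegative $u_0\in L^\infty$ generates a solution in our sense. Indeed, the regular solutions with data $u_0\mathbf 1_{B_{1/\eps}}+\eps$ form a Cauchy family by Lemma \ref{Lcomp}, and their limit has a locally bounded time derivative by \eqref{int}. By a theorem of Grillo, Muratori and Punzo \cite{GMP}, it is the only bounded nonnegative distributional solution with this datum.

\section{Backward uniqueness}\label{S4}

Let $u$ and $v$ be two solutions, not both identically zero, and recall the notation \eqref{defa}. By Theorem \ref{T1}, the coefficient $a$ is positive and locally Lipschitz continuous, and
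\begin{equation}\label{at}
|\p_ta|\le\frac{\kappa-1}t\,a,\qquad\kappa=1+(m-1)C_*.
\end{equation}
This estimate makes the method of \cite{AN,BT} applicable.

\subsection{Bounded solutions}

Since our solutions need not decay, we localize with the weight $\psi$. This produces a commutator, which is of lower order.

\begin{lemma}\label{Lcomm}
Suppose that $\phi$ and $\Ls\phi$ belong to $L^\infty$, and let $f=\psi\phi$. Then
\[
\|f\|_{H^{2s}}\lesssim\|\phi\|_{L^\infty}+\|\Ls\phi\|_{L^\infty},\qquad\|\Ls f-\psi\Ls\phi\|_{L^2}\lesssim\|f\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Assume first that $\phi$ is smooth with bounded derivatives. Then
\[
(\Ls f-\psi\Ls\phi)(x)=\mathrm{p.v.}\!\int b(x,y)f(y)K(x-y)\,dy,\qquad b(x,y)=\frac{\psi(x)}{\psi(y)}-1.
\]
For $|x-y|\le1$, we have $|b|\lesssim|x-y|$ and $|D_y^2b|\lesssim1$. We write $f(y)=f(x)+(f(y)-f(x))$ and use the Cauchy--Schwarz inequality. This part of the integral is then bounded by a constant times
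\[
|f(x)|+\Big(\int\big(f(y)-f(x)\big)^2K(x-y)\,dy\Big)^{1/2},
\]
whose $L^2$ norm is controlled by $\|f\|_{H^s}$.

For $|x-y|>1$, we have $|b|\lesssim1$ if $\jb y\le2\jb x$, and $K(x-y)\lesssim\psi(y)^2$ otherwise. Hence
\[
|b(x,y)|K(x-y)\lesssim K(x-y)+\psi(x)\psi(y).
\]
Both kernels on the right-hand side, restricted to $|x-y|>1$, define bounded operators on $L^2$. This proves the second estimate. The first one follows from it by interpolating $H^s$ between $L^2$ and $H^{2s}$.

For general $\phi$, we mollify. The resulting functions $f$ are bounded in $H^{2s}$ and converge in $L^2$, hence also in $H^s$. Both estimates therefore pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u(T)=v(T)$. By Lemma \ref{Lcomp}, the solutions agree for $t\ge T$. We fix $\tau\in(0,T)$ and work on $[\tau,T]$. In this proof, constants may also depend on $\tau$, $T$ and the bounds on $u$ and $v$. Thus $a+|\delta|+|\p_t\delta|\lesssim1$ and $|\p_ta|\lesssim a$.

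\medskip
\noindent\emph{Step 1. The equation for the potential.} Let $\phi(t)=\int_t^Th\,dt'$. Since $\delta(T)=0$, integrating the equation in time gives
\[
\Ls\phi=\delta,\qquad\p_t\phi=-a\Ls\phi.
\]
The values of $a(x,\cdot)$ on $[\tau,T]$ are comparable, and hence $|\phi|+|\p_t\phi|\lesssim a$. By Lemma \ref{Lcomm}, the function $f=\psi\phi$ is Lipschitz continuous in time with values in $H^{2s}$, and
\[
\p_tf=-a(\Ls f-r),\qquad r=\Ls f-\psi\Ls\phi.
\]
As $(|f|+|\p_tf|)/a\lesssim\psi\in L^2$, the quantities
\[
H=\int\frac{f^2}a\,dx,\qquad D=\int f\Ls f\,dx
\]
are finite and Lipschitz continuous. Moreover, $\|f\|_{L^2}^2\lesssim H$, and thus $\|r\|_{L^2}^2\lesssim H+D$ by Lemma \ref{Lcomm}.

\medskip
\noindent\emph{Step 2. The frequency.} On an interval where $H>0$, we set $\Nf=D/H$. We first compute
\begin{equation}\label{Hp}
H'=-2D+2\int fr\,dx-\int\frac{\p_ta}{a^2}f^2\,dx\ge-C(1+\Nf)H.
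\end{equation}
Next, let $e=\Ls f-\Nf f/a$. Then $\int ef\,dx=0$ and $\p_tf=-ae-\Nf f+ar$. It follows that
\begin{align*}
H\Nf'=D'-\Nf H'&=2\int e\,\p_tf\,dx+\Nf\int\frac{\p_ta}{a^2}f^2\,dx\\
&\le-2\int ae^2\,dx+2\int aer\,dx+C\Nf H\\
&\le\frac12\int ar^2\,dx+C\Nf H\le C(1+\Nf)H.
\end{align*}

Suppose now that $H(\tau)>0$. Since $H(T)=0$, there is a first zero $t_*\le T$ of $H$. By the last estimate, $\Nf$ is bounded on $[\tau,t_*)$. Then \eqref{Hp} shows that $H(t_*)>0$, a contradiction. Hence $\phi(\tau)=0$, and $\delta(\tau)=\Ls\phi(\tau)=0$. As $\tau\in(0,T)$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Integrable solutions}

For integrable data no weight is needed, and the constants can be tracked.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that the data do not both vanish. On compact subintervals of $(0,\infty)$, the solutions are bounded in $L^1\cap L^\infty$. By Theorem \ref{T1}, $\delta$ and $h$ are therefore locally Lipschitz continuous with values in $L^2$. Since $\Ls h=-\p_t\delta$, the function $h$ is locally bounded with values in $H^{2s}$. The identity
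\[
|\xi|^{-s}\hat\delta(t_2)=|\xi|^{-s}\hat\delta(t_1)-\int_{t_1}^{t_2}|\xi|^s\hat h\,dt
\]
shows that $H=\|\delta\|_{\dot H^{-s}}^2$ is finite at all positive times if it is finite at one. In that case, with $D=\int\delta h\,dx=\int a\delta^2\,dx$, we have
\[
H'=-2D,\qquad D'=\int\p_ta\,\delta^2\,dx-2\|h\|_{\dot H^s}^2,\qquad D^2\le H\|h\|_{\dot H^s}^2.
\]
By \eqref{at}, the frequency $\Nf=D/H$ satisfies
\[
\Nf'=\frac{D'}H+\frac{2D^2}{H^2}\le\frac{\kappa-1}t\,\Nf
\]
wherever $H>0$. Thus $t^{1-\kappa}\Nf$ is nonincreasing, and
\[
\frac{d\log H}{d(t^\kappa)}=-\frac2\kappa\,t^{1-\kappa}\Nf
\]
is nondecreasing. If $H(t_1)>0$, it follows that $H$ stays positive on $[t_1,\infty)$ and that $\log H$ is a convex function of $t^\kappa$ there. This is the asserted inequality. If $H(t_1)=0$, the inequality is trivial, because $H$ is nonincreasing.

Finally, suppose that $u=v$ on $B\times J$, for a ball $B$ and an open interval $J$. For almost every $T\in J$, both $h(T)$ and $\Ls h(T)=-\p_t\delta(T)$ vanish in $B$. By a theorem of Ghosh, Salo and Uhlmann \cite[Theorem 1.2]{GSU}, a function in $L^2(\R^N)$ that vanishes in a ball together with its fractional Laplacian is identically zero. Hence $u(T)=v(T)$. Theorem \ref{T2} and the continuity in $L^1$ at $t=0$ then give $u_0=v_0$.
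\end{proof}

\end{document}
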